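\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Contours and anti-forcing numbers of perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lei, Yeh and Zhang proved that the maximum anti-forcing number of a hexagonal system $H$ is its Fries number. We extend this result to an optimal inequality for every perfect matching $M$ of $H$. First, the anti-forcing number $af(H,M)$ is exactly the number of closed contours of the height function of $M$. If $M$ has $a$ alternating hexagons and $af(H,M)=qa+r$ with $0\le r<a$, then $Fries(H)\ge aq^2+r(2q+1)$, and this bound is attained for all values of the parameters. In particular $af(H,M)^2\le a\cdot Fries(H)$. The contour formula holds for every 2-connected plane bipartite graph whose interior vertices all have the maximum degree. For these graphs the anti-forcing number is supermodular, and its maximum can be computed in polynomial time. Without the condition on interior vertices the problem is NP-complete, even for maximum degree three. For a polyomino, the maximum anti-forcing number is at most $4/3$ times the Fries number, and $4/3$ is best possible.
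\end{abstract}

\section{Introduction}

Graphs in this paper are finite and, apart from dual graphs, simple. Let $M$ be a perfect matching of a graph $G$. As for Kekul\'e structures, we call the edges in $M$ {\em double} and the other edges {\em single}. A cycle is {\em $M$-alternating} if its edges are double and single in turn.

A set $S$ of single edges is an {\em anti-forcing set} of $M$ if $M$ is the only perfect matching of $G-S$. The least size of such a set is the {\em anti-forcing number} $af(G,M)$, and $Af(G)$ is its maximum over all perfect matchings. The minimum was introduced by Vuki\v{c}evi\'c and Trinajsti\'c \cite{VT}. The number $af(G,M)$ itself is due to Lei, Yeh and Zhang \cite{LYZ} and, independently, to Klein and Rosenfeld \cite{KR}. See \cite{Survey} for a survey.

\begin{lemma}\cite{LYZ}\label{hit}
A set of single edges is an anti-forcing set of $M$ if and only if it meets every $M$-alternating cycle.
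\end{lemma}

A family of $M$-alternating cycles is {\em compatible} if no single edge lies on two of them. By Lemma \ref{hit} such a family has at most $af(G,M)$ members.

\begin{thm}\cite{LYZ}\label{minimax}
If $G$ is planar and bipartite, then $af(G,M)$ is the largest size of a compatible family of $M$-alternating cycles.
\end{thm}

A {\em hexagonal system} (resp.\ {\em polyomino}) consists of a cycle of the hexagonal (resp.\ square) lattice and everything inside it. For a 2-connected plane bipartite graph $G$, let $fr(G,M)$ be the number of interior faces bounded by $M$-alternating cycles. Its maximum over all perfect matchings is the {\em Fries number} $Fries(G)$, which can be found by linear programming \cite{AA}. The main theorem of \cite{LYZ} is the following.

\begin{thm}\cite{LYZ}\label{LYZ}
Every hexagonal system $H$ with a perfect matching satisfies $Af(H)=Fries(H)$.
\end{thm}

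Shi, Wang and Zhang \cite{SWZ} proved the corresponding equality for (4,6)-fullerenes. For hexagonal systems the strongest refinement known to us is due to Zhou and Zhang.

\begin{thm}\cite{ZZ}\label{ZZ}
Let $M$ be a perfect matching of a hexagonal system $H$. If $af(H,M)\ge Af(H)-1$, then $af(H,M)=fr(H,M)$.
\end{thm}

Outside these classes $Af(G)$ may be hard to find. L\"u, Deng and Wu \cite{LDW}, answering a problem in \cite{Survey}, showed that deciding whether $Af(G)\ge K$ is $\Sigma_2^{\mathrm P}$-complete for bipartite graphs of maximum degree three.

In this paper we treat all perfect matchings, and not only those with the two largest anti-forcing numbers. In Section 2 we show that $af(G,M)$ counts the closed contours of the height function of $M$, provided that all interior vertices of $G$ have the maximum degree. In Section 3 we use this to determine the least possible Fries number of a hexagonal system for given $fr(H,M)$ and $af(H,M)$. Two consequences are
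$$af(H,M)^2\le fr(H,M)\,Fries(H)$$
and
$$Fries(H)-af(H,M)\ge 2\big(af(H,M)-fr(H,M)\big),$$
and the second contains Theorems \ref{LYZ} and \ref{ZZ}. We also extend Theorem \ref{LYZ} to graphs with larger faces. In Section 4 we show that $Af(G)$ is computable in polynomial time for all graphs of Section 2, which include polyominoes and connected cubic plane bipartite graphs, while the problem is NP-complete for planar bipartite graphs in general. Section 5 contains the extremal hexagonal systems and the sharp analogue of Theorem \ref{LYZ} for polyominoes.

Height functions go back to Thurston \cite{Thurston}, and the distributive lattice of perfect matchings is taken from Propp \cite{Propp} and from Lam and Zhang \cite{LZ}. Our proofs do not use Theorems \ref{LYZ} and \ref{ZZ}, and Theorem \ref{minimax} is needed only for membership in NP.

\section{Contours of perfect matchings}

A 2-connected plane bipartite graph $G$ is a {\em $d$-patch} if all its vertices have degree at most $d$, and those not on the boundary have degree exactly $d$. Hexagonal systems and connected cubic plane bipartite graphs are 3-patches, and polyominoes are 4-patches. Let $G$ be a $d$-patch with a perfect matching $M$, and color its two vertex classes black and white.

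From each boundary vertex $v$ draw $d-\deg(v)$ {\em rays} through the exterior face to a point at infinity. Rays are regarded as single edges. They cut the exterior face into {\em outer faces}; if there is no ray, there is one outer face. Let $O$ be the set of outer faces. From now on a {\em face} is an interior face of $G$ or an outer face. The dual digraph $D$ has the faces as vertices and one arc across each edge and each ray. The arcs run clockwise around black vertices and counterclockwise around white vertices. Paths and components in $D$ are taken without regard to direction.

Give an arc weight $1$ if it crosses a single edge, and weight $1-d$ if it crosses a double edge. The $d$ arcs around a vertex of $G$ have total weight zero, and these closed walks generate the cycle space of $D$. So there is a unique integer function $h=h_M$ on the faces that vanishes on a fixed outer face and whose increment along each arc is the weight of the arc. This is the {\em height function} of $M$. We record its standard properties.

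\begin{lemma}\label{height}
{\rm(a)} The faces around a vertex have heights $j,j+1,\ldots,j+d-1$ in cyclic order, and the double edge separates the lowest from the highest. Hence the two faces at a double edge are joined by a path in $D$ that crosses only single edges and on which $h$ is monotone.\\
{\rm(b)} Crossing a given $M$-alternating cycle from inside to outside either always raises $h$ or always lowers $h$.\\
{\rm(c)} The values of $h$ on $O$, and all values of $h$ modulo $d$, are independent of $M$. Every integer function with these values on $O$ and with all increments in $\{1,1-d\}$ is the height function of a perfect matching.
\end{lemma}

\begin{proof}
Part (a) is the definition. Along an alternating cycle the arcs point outwards and inwards in turn, and their weights alternate in sign, which gives (b). For (c), the outer faces are connected to each other by arcs across rays, and all weights are congruent to 1 modulo $d$. Conversely, $d$ increments in $\{1,1-d\}$ with sum zero include exactly one equal to $1-d$, and this one does not cross a ray.
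\end{proof}

For an integer $t$, let $L_t$ be the set of edges and rays that separate a face of height at most $t$ from a face of height at least $t+1$. By Lemma \ref{height}(a), a vertex of $G$ meets either no member of $L_t$ or exactly two, one of which is double. Thus $L_t$ consists of disjoint $M$-alternating cycles of $G$ and of curves that begin and end with rays. We call the cycles the {\em contours} of $M$ at {\em level} $t$. A single edge belongs to just one $L_t$, so the contours of all levels form a compatible family.

A {\em basin} (resp.\ {\em hill}) at level $t$ is a component of the subgraph of $D$ induced by $\{h\le t\}$ (resp.\ $\{h\ge t+1\}$) that contains no outer face. The components of these two subgraphs are the regions into which $L_t$ cuts the plane. A region without outer faces is bounded by contours, exactly one of which encloses it. Conversely, the region just inside a contour has no outer face. So {\em the contours correspond bijectively to the basins and hills.} Interchanging the two colors replaces $h$ by $-h$ and interchanges basins and hills.

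The {\em depth} of a basin $X$ at level $t$ is $t-\min_X h$, and that of a hill $X$ is $\max_X h-(t+1)$. A contour has the depth of its basin or hill.

\begin{lemma}\label{depth}
Let $n_k$ be the number of contours of depth $k$. Then $fr(G,M)=n_0\ge n_1\ge n_2\ge\cdots$. Moreover, a basin of depth $k\ge1$ contains a basin of depth $k-1$, and the same holds for hills.
\end{lemma}

\begin{proof}
Adjacent faces have different heights, so a basin or hill of depth 0 is one face, and its boundary is alternating. The converse follows from Lemma \ref{height}(b). In a basin of depth $k\ge1$ at level $t$, the component of $\{h\le t-1\}$ containing a lowest face is a basin of depth $k-1$. Distinct basins at one level are disjoint, so this assignment is injective. Hills are symmetric.
\end{proof}

\begin{thm}\label{formula}
For every perfect matching $M$ of a $d$-patch $G$, $af(G,M)$ equals the number of contours of $M$.
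\end{thm}

\begin{proof}
The contours are compatible, so it suffices to find an anti-forcing set with at most one edge for each basin and each hill.

We build a set $S^-$ of single edges, starting from the empty set. A step from a face to an adjacent face is {\em allowed} if it lowers $h$ or crosses an edge of $S^-$. Let $R\supseteq O$ be the set of faces from which $O$ can be reached by allowed steps. Suppose that some face is not in $R$. By Lemma \ref{height}(a) there is a single edge between faces $x\notin R$ and $y\in R$. For every such edge $h(y)=h(x)+1$, since otherwise $x\in R$. Choose one with $t=h(x)$ as small as possible, and let $X$ be the component of $\{h\le t\}$ containing $x$.

Again by Lemma \ref{height}(a), $X$ is connected by arcs across single edges. If $X$ met $R$, then there would be an edge as above with both faces in $X$, and its lower face would have height less than $t$. So $X\cap R=\emptyset$, and in particular $X$ is a basin. Add the chosen edge to $S^-$; it is not a ray, as $x$ is interior. Now $x\in R$, so the basin $X$ never occurs again. The process therefore ends with all faces in $R$, and $|S^-|$ is at most the number of basins.

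Let $C$ be an $M$-alternating cycle such that crossing $C$ outwards raises $h$. A sequence of allowed steps leads from a face inside $C$ to $O$, and it can leave $C$ only across an edge of $S^-$. So $S^-$ meets $C$. Symmetrically, there is a set $S^+$, with at most one edge for each hill, that meets all $M$-alternating cycles of the other kind in Lemma \ref{height}(b). By Lemma \ref{hit}, $S^-\cup S^+$ is an anti-forcing set.
\end{proof}

In a hexagonal system the contours can be recognized without heights. Call an $M$-alternating cycle {\em all-cis} if, at each of its double edges $e$, the two neighboring edges of the cycle lie on the same side of $e$.

\begin{cor}\label{cis}
The contours of a perfect matching $M$ of a hexagonal system $H$ are its all-cis $M$-alternating cycles. Hence $af(H,M)$ is the number of such cycles.
\end{cor}

\begin{proof}
Let a double edge separate heights $j$ and $j+2$. At both of its ends, the single edge on the lower side is in $L_j$ and the other one is in $L_{j+1}$. So an alternating cycle is all-cis if and only if all its single edges lie in one $L_t$, that is, if and only if it is a contour.
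\end{proof}

\section{Anti-forcing number and Fries number}

A bipartite graph with a unique perfect matching has a vertex of degree one. So every perfect matching $M$ of a hexagonal system $H$ has $af(H,M)\ge1$, and then $1\le fr(H,M)\le af(H,M)$ by Theorem \ref{formula} and Lemma \ref{depth}. Our main result is as follows.

\begin{thm}\label{main}
Let $M$ be a perfect matching of a hexagonal system $H$. Put $a=fr(H,M)$ and $b=af(H,M)$, and write $b=qa+r$ with $0\le r<a$. Then
$$Fries(H)\ge aq^2+r(2q+1).$$
For all integers $1\le a\le b$ there are $H$ and $M$ for which equality holds.
\end{thm}

\begin{proof}
We estimate the number $\lambda(M)$ of single edges that lie on contours of $M$. The arcs of $D$ leave every hexagon in the same three directions. Let $u_1,u_2,u_3$ be the corresponding translations of the lattice, so that $u_1+u_2+u_3=0$.

\medskip
\noindent{\bf Claim 1.} A contour $C$ of depth $k$ has at least $3(2k+1)$ single edges.

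\smallskip
By symmetry let $C$ correspond to a basin $X$ at level $t$, and let $s$ be a hexagon of $X$ of height $t-k$. A step in direction $u_i$ raises $h$ by at most one. By induction on $j$, the hexagons $s+ju_i$ with $0\le j\le k$ and $i=1,2,3$ all belong to $X$. The hexagons $s+ju_2$ and $s+ju_3$ lie in $2k+1$ different rows parallel to $u_1$. Each of these rows crosses $C$ at least twice, at edges perpendicular to $u_1$. The same holds for $u_2$ and $u_3$. So $C$ has length at least $6(2k+1)$, and Claim 1 follows.

\medskip
\noindent{\bf Claim 2.} $\lambda(M)\le 3\,Fries(H)$.

\smallskip
To prove this claim we may choose $M$ so that $\lambda(M)$ is maximum and, subject to this, $fr(H,M)$ is maximum. It suffices to show that all contours are hexagons, since then $\lambda(M)=3\,fr(H,M)$.

Suppose that a contour $C$ is not a hexagon. By symmetry let it correspond to a basin at level $t$. Let $B$ be the subgraph formed by $C$ and its interior. The heights inside and outside a single edge of $C$ are $(t,t+1)$. For a double edge of $C$ they are $(t-1,t+1)$ or $(t,t+2)$, and in the latter case we call the edge {\em convex}. By Lemma \ref{height}(a), the vertices of degree two in $B$ are exactly the ends of the convex edges.

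Let $N$ be the set of edges of $B$ whose two faces have heights congruent to $t$ and $t+2$ modulo 3. At every vertex exactly one edge or ray has this property, and at a vertex of degree two in $B$ it is the convex edge. So $N$ is a perfect matching of $B$ containing all convex edges. Since $M\cap E(B)$ is also a perfect matching of $B$, the set
$$M'=(M\setminus E(B))\cup N$$
is a perfect matching of $H$, and $B$ has the same number $\mu$ of single edges for $M$ and for $M'$.

Every hexagon of $B$ with $h_M\not\equiv t+1\pmod 3$ is $M'$-alternating. Every edge of $B$ not in $N$ lies on such a hexagon, because along each non-convex edge of $C$ the face of height $t+1$ is the outside one. Hence all $\mu$ single edges of $M'$ in $B$ lie on contours, and $B$ contains $\mu/3$ hexagons that are $M'$-alternating. It contains fewer $M$-alternating hexagons, since these avoid the single edges of $C$.

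Now let $C'$ be a contour of $M$ with a single edge outside $B$. It can enter $B$ only along a single edge, at a vertex of degree two in $B$. It then follows a convex edge and leaves $B$ at once, since it shares no single edge with $C$. So $C'$ meets $B$ only in convex edges, and by Corollary \ref{cis} it is a contour of $M'$ as well. This applies in particular to the $M$-alternating hexagons outside $C$. Thus $\lambda(M')\ge\lambda(M)$ and $fr(H,M')>fr(H,M)$, a contradiction. This proves Claim 2.

\medskip
Return to the given matching $M$, and let $n_k$ be as in Lemma \ref{depth}. The two claims give
$$Fries(H)\ge\sum_{k\ge0}(2k+1)n_k .$$
For $1\le i\le a$ let $p_i$ be the number of indices $k$ with $n_k\ge i$. Since $a=n_0\ge n_1\ge\cdots$, these indices are $0,1,\ldots,p_i-1$. Using Theorem \ref{formula} we obtain
\begin{equation}\label{squares}
\sum_{i=1}^a p_i=b,\qquad \sum_{i=1}^a p_i^2=\sum_{k\ge0}(2k+1)n_k\le Fries(H).
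\end{equation}
The sum of the squares of $a$ integers with sum $b$ is least when $r$ of them equal $q+1$ and the others equal $q$. This proves the inequality. The systems with equality are constructed in Theorem \ref{sharp}.
\end{proof}

\begin{cor}\label{conseq}
For every perfect matching $M$ of a hexagonal system $H$,
\begin{gather*}
af(H,M)^2\le fr(H,M)\,Fries(H),\\
Fries(H)-af(H,M)\ge 2\big(af(H,M)-fr(H,M)\big).
\end{gather*}
\end{cor}

\begin{proof}
Apply to (\ref{squares}) the Cauchy--Schwarz inequality and the inequality $p^2\ge3p-2$ for integers $p$, respectively.
\end{proof}

Since $af(H,M)\ge fr(H,M)$, the second inequality gives Theorem \ref{LYZ}, and then Theorem \ref{ZZ}. The equality in Theorem \ref{LYZ} does not in fact depend on the lattice.

\begin{thm}\label{large}
Let $G$ be a 3-patch with a perfect matching, and let all interior faces have length at least six. If $af(G,M)=Af(G)$, then $af(G,M)=fr(G,M)$. In particular $Af(G)=Fries(G)$.
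\end{thm}

\begin{proof}
Otherwise choose a contour $C$ of positive depth with minimal interior. By symmetry, and after shifting heights, let $C$ correspond to a basin $X$ at level 1. By minimality $X$ has depth 1, and each hole of the region $X$ is one face of height 2. Let $X$ have $a_0$ faces of height 0, $a_1$ faces of height 1 and $a_2$ holes, and let it induce $\mu$ arcs of $D$. No vertex of $G$ is surrounded by faces of $X$, so Euler's formula gives $a_0+a_1-\mu=1-a_2$.

The faces of height 0 in $X$ are alternating, and together they have $\mu$ single and $\mu$ double edges. Hence $\mu\ge3a_0$. Each hole has at least three double edges, all shared with faces of height 0 in $X$. Some double edge of $C$ also lies on such a face, for otherwise $C$ would bound one face of height 1. Hence $\mu>3a_2$. It follows that $\mu>a_0+2a_2$, and so $a_1\ge a_2+2$.

Raise the faces of height 0 in $X$ to height 3. By Lemma \ref{height}(c) this gives another perfect matching. Level 0 loses $a_0$ contours and level 2 gains $a_0$ contours. At level 1 the $a_2+1$ contours bounding $X$ are replaced by $a_1$ face boundaries. By Theorem \ref{formula} the anti-forcing number increases, a contradiction.
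\end{proof}

\section{Computing the maximum anti-forcing number}

For general patches the Fries number does not give $Af(G)$, as we shall see in Section 5.2. Nevertheless $Af(G)$ can be found efficiently.

Let $M_1$ and $M_2$ be perfect matchings of a $d$-patch, with height functions $h_1$ and $h_2$. The difference $h_1-h_2$ is divisible by $d$ and changes by at most $d$ along an arc. Therefore
\begin{equation}\label{sep}
\text{no arc joins a face with $h_1<h_2$ to a face with $h_1>h_2$.}
\end{equation}
By (\ref{sep}) and Lemma \ref{height}(c), $\min(h_1,h_2)$ and $\max(h_1,h_2)$ are the height functions of perfect matchings $M_1\wedge M_2$ and $M_1\vee M_2$. These are the lattice operations of \cite{Propp,LZ}.

\begin{thm}\label{super}
For any two perfect matchings $M_1,M_2$ of a $d$-patch $G$,
$$af(G,M_1)+af(G,M_2)\le af(G,M_1\wedge M_2)+af(G,M_1\vee M_2).$$
\end{thm}

\begin{proof}
For a set $X$ of faces, let $A[X]$ be the set of arcs with both ends in $X$, and let $\beta(X)$ be the number of components of $(X,A[X])$ that avoid $O$. Let $\rho$ be the rank function of the cycle matroid of the graph obtained from $D$ by identifying all outer faces. Then
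$$\beta(X)=|X\setminus O|-\rho(A[X]).$$
Fix $t$, and put $X=\{h_1\le t\}$ and $Y=\{h_2\le t\}$. By (\ref{sep}) no arc joins $X\setminus Y$ to $Y\setminus X$, so $A[X\cup Y]=A[X]\cup A[Y]$. Clearly $A[X\cap Y]=A[X]\cap A[Y]$. Since $\rho$ is submodular,
$$\beta(X)+\beta(Y)\le\beta(X\cup Y)+\beta(X\cap Y).$$
The four terms count the basins at level $t$ of $M_1$, $M_2$, $M_1\wedge M_2$ and $M_1\vee M_2$. Sum over $t$, add the symmetric inequality for hills, and apply Theorem \ref{formula}.
\end{proof}

We use the following result \cite{GLS,Schrijver}. Let a family of subsets of a finite set be closed under union and intersection, and suppose that we know its least and greatest members and the least member containing each element. Then a submodular function on this family, given by an evaluation oracle, can be minimized in polynomial time.

\begin{cor}\label{poly}
Given a patch $G$ with a perfect matching, $Af(G)$ and a perfect matching attaining it can be found in polynomial time. This applies in particular to polyominoes and to connected cubic plane bipartite graphs.
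\end{cor}

\begin{proof}
Take $d$ to be the maximum degree. All heights lie between $-J$ and $J$, where $J=d\,|V(D)|$. Represent a height function $h$ by the set $\{(x,j):-J\le j\le h(x)\}$. These sets are closed under union and intersection. If $h_0$ is one height function, then the others are the functions $h_0+dk$, where $k$ is an integer function that vanishes on $O$ and satisfies two difference constraints for each arc. So the required least and greatest members are found by shortest path computations. The function $-af$ is submodular by Theorem \ref{super}, and it is evaluated by counting contours.
\end{proof}

The condition on interior vertices cannot be dropped unless P $=$ NP.

\begin{thm}\label{hard}
Deciding whether $Af(G)\ge K$ is NP-complete for 2-connected planar bipartite graphs $G$ of maximum degree three.
\end{thm}

\begin{proof}
By Theorem \ref{minimax}, a perfect matching with $K$ compatible cycles is a certificate. For hardness we reduce from the independent set problem for connected planar graphs, which is NP-complete \cite{GJS}. Let $\Gamma$ be a connected plane graph with $n$ vertices, $m\ge1$ edges and independence number $\alpha$.

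We first construct a graph $G_0$. Replace each vertex $y$ by a cycle $Z_y$. It consists of $\deg(y)$ edges called {\em switches}, one facing each edge at $y$, separated by paths called {\em gaps}. One gap has length five and the others have length three. Mark the first two edges of each gap, and also the fourth edge of the long gap. Color $Z_y$ so that each switch runs clockwise from black to white.

Replace each edge $yy'$ by a hexagon $v_1v_2\cdots v_6$, labeled clockwise with $v_1$ white, and mark $v_4v_5$ and $v_5v_6$. The path $v_4v_5v_6v_1$ is also called a gap. Join $v_1,v_4$ to the ends of the corresponding switch of $Z_y$, and $v_2,v_3$ to the ends of that of $Z_{y'}$, by four non-crossing edges called {\em wires}. Each of the pairs $(v_4,v_1)$ and $(v_2,v_3)$ runs clockwise from black to white, so each wire joins opposite colors. Thus $G_0$ is plane and bipartite.

To obtain $G$, replace each marked edge $uv$ by a {\em gate}, that is, a new hexagon with two opposite vertices joined to $u$ and $v$. Let $\ell$ be the number of edges other than wires at this stage, and put $k=\ell+4m+1$. Replace each of the $4m$ wires by a {\em cable}. This is a path $w_0w_1\cdots w_{2k+1}$ between the ends of the wire, with a new path of length three added between $w_{2i-1}$ and $w_{2i}$ for $1\le i\le k$. So a cable contains $k$ disjoint squares. The graph $G$ is planar, bipartite and 2-connected, and has maximum degree three.

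Each gate or cable has an even number of new vertices and is attached by two edges. A perfect matching $M$ of $G$ contains both of these edges or neither, so it induces a perfect matching $M_0$ of $G_0$.

\medskip
{\bf Case 1.} $M_0$ contains a wire. Delete all single edges outside the cables. In each cable whose wire is not in $M_0$, delete the first edge and one single edge of each square. In the other cables no square is alternating, and the ends now have degree one. No alternating cycle remains, so
$$af(G,M)\le \ell+(4m-1)(k+1)<4mk .$$

{\bf Case 2.} $M_0$ contains no wire. Then $M_0$ matches each $Z_y$ and each hexagon $v_1\cdots v_6$ within itself. Let $S$ be the set of vertices $y$ whose switches are in $M_0$, and let $e(S)$ be the number of edges of $\Gamma$ with an end in $S$. Every gap has a marked edge not in $M_0$. It has exactly one, except that the long gap of $Z_y$ has two when $y\notin S$. So there are $3m+n-|S|$ such edges.

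The hexagons in the gates of these edges and the $4mk$ squares are $M$-alternating. Delete a single edge from each of the squares. In each of the hexagons, one of the two paths between the attachment vertices begins and ends with double edges; delete its middle edge. Then no alternating cycle passes through this gate. Hence each remaining $M$-alternating cycle gives an $M_0$-alternating cycle of $G_0$ that avoids all gaps.

Such a cycle lies within the path $v_1v_2v_3v_4$, the four wires and the two switches belonging to one edge $yy'$. If $v_1v_2\in M_0$, then it uses the wires at $v_1$ and $v_4$, and it exists if and only if $y\in S$. If $v_2v_3\in M_0$, then it uses the wires at $v_2$ and $v_3$, and it exists if and only if $y'\in S$. In both cases at most one more deletion destroys all these cycles for $yy'$. Therefore
\begin{equation}\label{value}
af(G,M)\le 4mk+3m+n-|S|+e(S).
\end{equation}

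Conversely, let $S\subseteq V(\Gamma)$ be arbitrary. Match the cycles $Z_y$ according to $S$, and match the hexagon of each edge with an end in $S$ so that a cycle as above exists. Match the other hexagons arbitrarily, and let all edges $w_{2i-1}w_{2i}$ be double. The squares, the alternating gate hexagons and these $e(S)$ cycles are compatible, so equality holds in (\ref{value}).

Adding to $S$ an end of an uncovered edge does not decrease $e(S)-|S|$. So the maximum is attained by a minimum vertex cover, and $Af(G)=4mk+4m+\alpha$.
\end{proof}

\section{Two extremal classes}

\subsection{Chains of triangles}

The next result completes the proof of Theorem \ref{main}: take $r$ of the numbers $p_i$ equal to $q+1$ and the others equal to $q$.

\begin{thm}\label{sharp}
For any positive integers $p_1,\ldots,p_a$ there is a hexagonal system $H$ with a perfect matching $M$ such that
$$fr(H,M)=a,\qquad af(H,M)=\sum_{i=1}^a p_i,\qquad Fries(H)=\sum_{i=1}^a p_i^2 .$$
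\end{thm}

\begin{proof}
Fix a hexagon $s$. Every hexagon of the lattice is uniquely of the form $s+m_1u_1+m_2u_2+m_3u_3$ with $\min m_i=0$. Give it the height $g=m_1+m_2+m_3$. A step in direction $u_i$ changes $g$ by $1$ or $-2$. As in Lemma \ref{height}(c), the edges across which $g$ changes by 2 form a perfect matching of the lattice.

From any hexagon one can descend to $s$ and ascend to infinity. So the set $\{g\le j\}$ is connected and has no holes, and its boundary $C_j$ is an all-cis alternating cycle. For $j\ge1$ there are $3j$ hexagons of height $j$. Three of them have three neighbors of height $j+1$, and the others have two. Hence $C_j$ has $6j+3$ single edges, and this is also true for $j=0$.

Let $T_p$ be the hexagonal system bounded by $C_{p-1}$; thus $T_1$ is a hexagon and $T_2$ is triphenylene. The matching restricts to a perfect matching of $T_p$. It has $3p^2$ single edges, and all of them lie on $C_0,\ldots,C_{p-1}$.

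Draw $u_1$ upwards and $u_3$ to the lower right, and number the vertical columns of hexagons by $m_3-m_2$. Then $T_p$ occupies the columns from $1-p$ to $p-1$. The first of them contains only the hexagon $s+(p-1)u_2$, whose upper left edge is double. The last contains only $s+(p-1)u_3$, whose upper right edge is double. After a rotation by $180^\circ$ these become a lower right and a lower left edge.

Place $T_{p_1},\ldots,T_{p_a}$ from left to right, rotating every second one, and glue consecutive pieces along these double edges. The pieces occupy disjoint consecutive intervals of columns, so they meet only in the glued edges. We obtain a hexagonal system $H$, and the union $M$ of the matchings is perfect. The copies of the cycles $C_j$ are contours and cover all single edges, so there are no other contours. Hence $fr(H,M)=a$ and $af(H,M)=\sum p_i$.

Every perfect matching of $H$ has $3\sum p_i^2$ single edges, and alternating hexagons are compatible. So $Fries(H)\le\sum p_i^2$. The reverse inequality follows from Claims 1 and 2 in the proof of Theorem \ref{main}, since the contours of $M$ have $3\sum p_i^2$ single edges.
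\end{proof}

\subsection{Polyominoes}

The maximum forcing number equals the Clar number both for hexagonal systems \cite{XBZ} and for polyominoes \cite{LWXZ}. In contrast, Theorem \ref{LYZ} fails for polyominoes.

Consider the cross of five squares. Take as double edges its four outermost edges and the two horizontal edges of the central square. The three squares of the vertical bar and the boundary of the horizontal bar are four compatible alternating cycles. On the other hand, two arms with just one common vertex cannot both be alternating, so the Fries number is three. Gluing $j$ crosses in a row along outermost edges gives a polyomino $P$ with $Af(P)\ge4j$ and $Fries(P)\le3j$. We show that this ratio is the largest possible.

\begin{thm}\label{polyomino}
Every polyomino $P$ with a perfect matching satisfies
$$Fries(P)\le Af(P)\le\tfrac43\,Fries(P),$$
and the upper bound is attained by infinitely many polyominoes.
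\end{thm}

\begin{proof}
Only the upper bound remains to be proved. Here $d=4$. The arcs of $D$ leave a square through two opposite sides and enter it through the other two. Among the perfect matchings with $af(P,M)=Af(P)$, choose $M$ so that the sum of all heights is maximum.

\medskip
\noindent{\bf Claim 1.} Every basin has depth 0.

\smallskip
Otherwise there is a basin $X$ of depth 1 by Lemma \ref{depth}. After shifting heights, let its level be 1. A square of height 0 in $X$ has two opposite neighbors of height 1 and two of height 3. A square of height 1 can have neighbors of height 0 only across its two entering arcs. So $X$ is a straight strip with heights $1,0,1,\ldots,0,1$. Let it have $j\ge1$ squares of height 0, and raise them to height 4. This gives another height function, and only $L_0,\ldots,L_3$ change.

Level 0 loses $j$ contours and level 3 gains $j$ contours. At level 1 the boundary of $X$ is replaced by $j+1$ squares. In $L_2$, each raised square exchanges two opposite edges for its other two edges. Such an exchange destroys at most two contours, and if it destroys two, then it joins them into a new one. So level 2 loses at most $j$ contours. By Theorem \ref{formula} the anti-forcing number does not decrease, contrary to the choice of $M$. This proves Claim 1.

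\medskip
For a hill $Y$ at level $t$, let $\nu_i$ be the number of squares of $Y$ with $h\equiv i\pmod4$, and put $\psi(Y)=\nu_{t+1}+\nu_{t+2}$. Let $N(Y)$ be the number of hills of positive depth contained in $Y$, counting $Y$ itself if its depth is positive.

\medskip
\noindent{\bf Claim 2.} $\psi(Y)\ge3N(Y)$.

\smallskip
We use induction on the depth of $Y$, the case of depth 0 being trivial. If the depth is 1, then $N(Y)=1$, and $\psi(Y)$ counts a highest square and two of its neighbors. Let the depth be at least 2, and let $Y_1,Y_2,\ldots$ be the hills at level $t+1$ contained in $Y$. Then
$$N(Y)=1+\sum_i N(Y_i),\qquad \sum_i\psi(Y_i)=\nu_{t+2}+\nu_{t+3}.$$
So it suffices to show that $\nu_{t+1}\ge\nu_{t+3}+3$.

The set $A$ of squares of $Y$ with $h\equiv t+3$ is nonempty. If $x\in A$, then $h(x)\ge t+3$. By Lemma \ref{height}(a), the four diagonal neighbors of $x$ have height $h(x)\pm2$ and lie in $Y$. So they are counted by $\nu_{t+1}$. The set $A'=A+\{(\pm1,0)\}$ has at least $|A|+1$ members and meets at least two columns. Hence the set $A'+\{(0,\pm1)\}$ of all diagonal neighbors has at least $|A|+3$ members. This proves Claim 2.

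\medskip
If two hills meet or are adjacent, then one contains the other. So the maximal hills are disjoint and pairwise non-adjacent. On each maximal hill $Y$, at level $t$ say, replace $h$ by the integer in $[t-2,t+1]$ congruent to it modulo 4. The faces adjacent to $Y$ are unchanged and already have heights in this interval. Thus every increment is still $1$ or $-3$, and we obtain a perfect matching. The $\psi(Y)$ squares of $Y$ with new height $t+1$ or $t-2$ are higher or lower than all their neighbors, and hence alternating.

By Claim 2, $Fries(P)\ge3N$, where $N$ is the total number of hills of $M$ of positive depth. Finally, Theorem \ref{formula} and Claim 1 give
$$Af(P)=fr(P,M)+N\le\tfrac43\,Fries(P).\qedhere$$
\end{proof}

\end{document}
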